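# Trivializing crossed actions: the sharp obstruction group and the classification of braided generalized Tambara–Yamagami categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo attached to a crossed braided category a class $O(T)\in H^2(A,\operatorname{Aut}_\otimes(\mathrm{Id}))$ that obstructs trivializing its action, and he classified the crossed braidings of Tambara–Yamagami categories. We show that for faithful gradings $O(T)$ lies in the subgroup $\operatorname{Ext}^1$, and that no smaller subgroup suffices. We then classify the $\mathbb Z/2$-crossed extensions of every pointed braided fusion category, and more generally those of any braided fusion category that contain a duality object. The complete invariant is a square root of the quadratic form, defined on a coset. Finally, we determine all trivializations in the pointed case. This classifies braided generalized Tambara–Yamagami categories up to braided equivalence.

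## 1. Introduction

We work over $\mathbb C$. All gradings are faithful, and $\widehat U=\operatorname{Hom}(U,\mathbb C^\times)$.

### 1.1. Previous results

Let $A$ be an abelian group and $\mathcal C$ an $A$-crossed braided tensor category with action $T$. Galindo [Ga] proved the following.

- Trivializations of $T$ correspond to braidings.
- If every $T(g)$ is monoidally isomorphic to the identity, then $T$ is trivializable exactly when a class $O(T)\in H^2(A,\operatorname{Aut}_\otimes(\mathrm{Id}_{\mathcal C}))$ vanishes.
- The $\mathbb Z/2$-crossed braidings of Tambara–Yamagami (TY) categories are described by quadratic forms. This recovers Siehler's classification [Si] of their braidings.

The general theory of [ENO2, DN2, JMPP] identifies crossed and braided extensions with certain 2-functors. In a given case, the obstructions and the equivalences remain to be computed.

For $\mathbb Z/2$-crossed extensions of a pointed category $\mathcal C(\Gamma,q)$, the best explicit result I know beyond [Ga] is due to Galindo, Lentner and Möller [GLM]. They construct extensions when $q$ is nondegenerate and the action on $\Gamma$ is $-1$. For nondegenerate $q$, Orii [Or] showed that the $H^3$ obstruction vanishes for symmetries of order two.

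A *generalized TY category* is a non-pointed fusion category that is a $\mathbb Z/2$-graded extension of a pointed one. Liptrap [Li] described these categories, without braidings, by gauge classes of solutions of cocycle equations. Natale [Na] classified the nondegenerate braided ones. Dong, Natale and Sun [DNS] determined the underlying fusion categories of the braided ones whose noninvertible simple objects have dimension $\sqrt2$; see also [Yu]. Dong and Sun [DS] gave a structure theorem for the general braided case in terms of equivariantizations. I know of no earlier classification in that case.

### 1.2. New results

**Theorem A.** *Let $A$ be an abelian group and $\mathcal C$ an $A$-crossed braided tensor category, not necessarily finite or semisimple. Put $\Xi=\operatorname{Aut}_\otimes(\mathrm{Id}_{\mathcal C})$.*

1. *Whenever $O(T)$ is defined, it lies in $\operatorname{Ext}^1_{\mathbb Z}(A,\Xi)\subseteq H^2(A,\Xi)$.*
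2. *Suppose that $A$ is a direct sum of cyclic groups, or that $\mathcal C$ is semisimple. Then $T$ is trivializable if and only if the action on $\mathcal C$ of every cyclic subgroup is trivializable.*
3. *For every surjection $U\to A$ of finite abelian groups, every class in $\operatorname{Ext}^1_{\mathbb Z}(A,\widehat U)$ is $O(T)$ for an $A$-crossed braided fusion category with universal grading group $U$.*

Part 2 is false for general actions. For $p$ odd, let $(\mathbb Z/p)^2$ act on $\mathrm{Vec}_{\mathbb Z/p}$ by identity functors, with compositor the cocycle of the Heisenberg group of exponent $p$.

Now let $\mathcal B$ be any braided fusion category and $\Gamma$ its group of invertible objects, written additively. Let $q(a)$ be the self-braiding scalar of $a\in\Gamma$, and let $b(a,a')=q(a+a')/(q(a)q(a'))$ be the double braiding. Orthogonal complements refer to $b$.

An *extension* of $\mathcal B$ is a $\mathbb Z/2$-crossed braided fusion category $\mathcal C=\mathcal B\oplus\mathcal C_1$. Equivalences of extensions are the identity on $\mathcal B$. A *duality object* is a simple $X\in\mathcal C_1$ such that $X\otimes X$ is a sum of invertible objects.

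**Definition.** A *type* is a subgroup $S\subseteq\Gamma$ with a nondegenerate symmetric bicharacter $\beta$ such that $\beta(s,s)=q(s)$. A *root of $q$* of type $(S,\beta)$ is a coset $K$ of $S$ with a function $\rho:K\to\mathbb C^\times$ satisfying
$$\rho(k)^2=q(k),\qquad \rho(k+s+t)\,\rho(k)=\beta(s,t)\,\rho(k+s)\,\rho(k+t)$$
for $k\in K$ and $s,t\in S$. Its *translate* by $a\in\Gamma$ is the root $(K+2a,\rho^a)$, where
$$\rho^a(k+2a)=q(a)^2\,b(a,k)\,\rho(k).$$

**Theorem B.** *Equivalence classes of pairs $(\mathcal C,X)$, where $\mathcal C$ is an extension of $\mathcal B$ and $X$ is a duality object, are in bijection with the roots $(K,\rho)$ of $q$. Under this bijection:*

1. *$X\otimes X\cong\bigoplus_{k\in K}k$, and $\rho$ is given by formula (3) below.*
2. *The generator of $\mathbb Z/2$ acts on $\Gamma$ by $a\mapsto a-s_a$, where $s_a\in S$ is defined by $\beta(s_a,\cdot)=b(a,\cdot)|_S$.*
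3. *Replacing $X$ by $a\otimes X$ translates the root by $a$.*

*In particular, the extensions of any pointed braided fusion category $\mathcal C(\Gamma,q)$ are classified by the $\Gamma$-orbits of roots of $q$.*

The case of pointed $\mathcal B$ with $K=\Gamma$ is the one treated in [Ga]. The case of pointed $\mathcal B$ with $q$ nondegenerate and $s_a=2a$ is the setting of [GLM].

**Theorem C.** *Let $\mathcal B=\mathcal C(\Gamma,q)$, and let $(\mathcal C,X)$ have root $(K,\rho)$ of type $(S,\beta)$.*

1. *$O(T)$ is defined if and only if $S\subseteq\Gamma^\perp$. In that case it vanishes if and only if $b(a,k)=1$ for all $k\in K$ and all $a\in\Gamma$ with $2a\in S$.*
2. *The braidings of $\mathcal C$ that come from trivializations are in bijection with the pairs $(\chi,\theta)\in\widehat\Gamma\times\mathbb C^\times$ such that, for all $a\in\Gamma$ and $k\in K$,*
$$\chi(a)^2=b(a,k),\qquad \chi(k)=q(k),\qquad \theta^2=|K|^{-1/2}\sum_{k'\in K}\rho(k').\tag{$*$}$$
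*Here $\chi(a)$ is the double braiding of $a$ with $X$, and $\theta$ is the twist of $X$.*
3. *Braided generalized TY categories are classified, up to braided equivalence, by the tuples $(\Gamma,q,K,\rho,\chi,\theta)$ satisfying $(*)$ with $|K|>1$. Tuples are taken modulo group isomorphisms and the translations*
$$(K,\rho,\chi,\theta)\mapsto\big(K+2a,\ \rho^a,\ \chi\, b(a,\cdot),\ q(a)\chi(a)\theta\big).$$

A commutative generalized TY fusion ring is given by a finite abelian group $\Gamma$, a subgroup $S\ne0$ and a coset $K$ of $S$. Its basis is $\Gamma\sqcup\{aX:a\in\Gamma/S\}$, and $X^2=\sum_{k\in K}k$. The next statement extends Siehler's criterion, which is the case $S=\Gamma$.

**Corollary D.** *This ring has a braided categorification if and only if $2S=0$ and either $\dim_{\mathbb F_2}S$ is even or $S\not\subseteq2\Gamma$.*

**Borrowed ideas.** The form $\beta$ is the Kreuzer–Schellekens bihomomorphism; compare [FRS, DN1]. Duality objects are modelled on the duality defects of Fröhlich, Fuchs, Runkel and Schweigert. The invariant $\rho$ is a version of the generalized Frobenius–Schur indicators of [NS]. Our construction combines a diagonal product with a cyclic group, as in [DNS], with condensation, as in [GLM]. Theorem A(3) uses zesting [DGPRZ].

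## 2. Quoted facts

We suppress associators and often omit $\otimes$ between objects. Our general reference is [EGNO].

**(F1)** Pointed braided fusion categories are classified by pairs $(\Gamma,q)$. Braided functors between them are classified up to isomorphism by form-preserving homomorphisms (Joyal–Street; see [EGNO, §8.4]).

**(F2)** ([ENO2, §§7–8], [DN2, §8]; see also [JMPP].) The crossed braiding of an extension restricts to a *relative braiding* $\sigma_{a,Y}:aY\to Ya$, for $a\in\mathcal B$ and $Y\in\mathcal C$. It is natural, extends the braiding of $\mathcal B$, and satisfies
$$\sigma_{a,YZ}=(1\otimes\sigma_{a,Z})(\sigma_{a,Y}\otimes1),\qquad \sigma_{aa',Y}=(\sigma_{a,Y}\otimes1)(1\otimes\sigma_{a',Y}).$$
Extensions are equivalent to graded fusion categories $\mathcal B\oplus\mathcal C_1$ equipped with such a $\sigma$. With [Ga], this shows that the braidings coming from trivializations are exactly those extending $\sigma$.

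Extensions are also equivalent to monoidal 2-functors $\mathbb Z/2\to\mathbf{Pic}(\mathcal B)$. Explicitly, $\mathcal M=\mathcal C_1$ is an invertible, hence indecomposable, $\mathcal B$-module category. The remaining data are a module equivalence $\mu:\mathcal M\boxtimes_{\mathcal B}\mathcal M\to\mathcal B$ and a module isomorphism $\alpha:\mu\boxtimes1\Rightarrow1\boxtimes\mu$ satisfying the pentagon. Isomorphic data $(\mu,\alpha)$ give extensions that are equivalent by a functor which is the identity on $\mathcal B\oplus\mathcal M$.

**(F3)** (De-equivariantization; [DGNO, §4], [Sch].) Let $\mathcal E$ be a fusion category. Let $\{r_l\}$ be a group of invertible objects of the center $\mathcal Z(\mathcal E)$, with trivial self-braidings and pairwise non-isomorphic images in $\mathcal E$. Then $R=\bigoplus r_l$ is a commutative algebra, and its modules form a fusion category $\mathcal E_R$. The free module functor $F$ is a surjective tensor functor with
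$$\operatorname{Hom}(FV,FW)=\bigoplus_l\operatorname{Hom}(V,W\otimes r_l).$$
It lifts to a tensor functor from the centralizer of $R$ in $\mathcal Z(\mathcal E)$ to $\mathcal Z(\mathcal E_R)$. The lift preserves half-braidings and sends each $r_l$ to the unit. If $\mathcal E$ is braided and the $r_l$ are transparent objects of $\mathcal E$, then $\mathcal E_R$ and $F$ are braided.

**(F4)** ([Ga, §4], [Si].) Let $\beta$ be a nondegenerate symmetric bicharacter on $S$, and let $Q$ be a quadratic form with $Q(s+t)=Q(s)Q(t)\beta(s,t)$. The category $\mathcal T=\mathcal{TY}(S,\beta,|S|^{-1/2})$ has simple objects $S\sqcup\{m\}$. Its associators at $(s,t,m)$ are trivial, and its associator at $(m,m,m)$ is the matrix $\big(|S|^{-1/2}\beta(s,t)^{-1}\big)_{s,t}$. It has the relative braiding
$$\sigma_{s,t}=\beta(s,t),\qquad \sigma_{s,m}=Q(s)^{-1}.$$
If $2S=0$, this extends to a braiding with $c_{m,s}=Q(s)^{-1}$.

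## 3. Proof of Theorem A

**(1)** Transport the structure along monoidal isomorphisms $T(g)\cong\mathrm{Id}$. Then every $T(g)$ is the identity tensor functor, and the compositors $T_2(g,h)\in\Xi$ form a cocycle representing $O(T)$, up to the convention for its sign.

The axiom that $T(g)$ preserves the crossed braiding $c_{X,Y}$, for $X\in\mathcal C_h$, now reads
$$\Big(\big(T_2(h,g)T_2(g,h)^{-1}\big)_Y\otimes1_X\Big)\,c_{X,Y}=c_{X,Y}.$$
We may choose $X\neq0$, and tensoring with a nonzero object is faithful. Hence $T_2(g,h)=T_2(h,g)$. The classes of symmetric cocycles are precisely $\operatorname{Ext}^1_{\mathbb Z}(A,\Xi)$.

**(2)** Necessity is clear. If all cyclic restrictions are trivializable, then $O(T)$ is defined and restricts to zero on each cyclic subgroup. If $A=\bigoplus A_i$ with $A_i$ cyclic, then $O(T)=0$ by (1), since $\operatorname{Ext}^1(A,\Xi)=\prod\operatorname{Ext}^1(A_i,\Xi)$.

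Suppose instead that $\mathcal C$ is semisimple. Then $\Xi=\widehat U$, where $U$ is the abelian group generated by the simple objects, with $[V]=[X]+[Y]$ whenever $V\subseteq X\otimes Y$. Since $\mathbb C^\times$ is divisible, a free resolution of $A$ gives an isomorphism
$$\operatorname{Ext}^1(A,\widehat U)\cong\operatorname{Hom}(\operatorname{Tor}(A,U),\mathbb C^\times),$$
natural in $A$. Tor commutes with filtered colimits and direct sums. So $\operatorname{Tor}(A,U)$ is generated by the images of $\operatorname{Tor}(A',U)$ for cyclic $A'\subseteq A$. Again $O(T)=0$.

**(3)** Write $U=\prod\mathbb Z/n_i$ with $n_i>1$, and choose primes $p_i\equiv1\pmod{n_i}$. Let $H=\prod(\mathbb F_{p_i}\rtimes\mathbb Z/n_i)$, with faithful actions. Then $H$ has trivial center and abelianization $U$.

The modular category $\mathcal Z(\mathrm{Vec}_H)$ consists of the $H$-graded $H$-modules $V$ with $yV_h=V_{yhy^{-1}}$. It is $U$-graded by support, and its invertible objects are the $|U|$ linear characters of $H$. The universal grading group of a modular category is dual to its group of invertible objects [GN]. So the $U$-grading is universal.

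Let $\kappa:A\times A\to\widehat U=\widehat H$ be a normalized symmetric cocycle. For $V,W$ of $A$-degrees $g,g'$, let $V\otimes'W$ be $V\otimes W$ with the $H$-action multiplied by $\kappa(g,g')$. The cocycle identity makes the usual associator $H$-linear, and $V^*\otimes\kappa(g,-g)^{-1}$ is dual to $V$. We obtain a fusion category $\mathcal C$.

The product of a simple object with its dual is unchanged, and so is the tensor product in degree zero. Thus $\mathcal C$ has the same adjoint subcategory, and its universal grading group is still $U$.

Define $c_{V,W}(v\otimes w)=w\otimes h^{-1}v$ for $w\in W_h$. This is a morphism $V\otimes'W\to W\otimes'V$ because $\kappa$ is symmetric. The hexagon for $c_{V,W\otimes'W'}$ holds unchanged. For $V,V'$ of degrees $g,g'$ we have
$$c_{V\otimes'V',W}(v\otimes v'\otimes w)=\kappa(g,g')(h)^{-1}\,w\otimes h^{-1}v\otimes h^{-1}v'.$$
This is the second crossed hexagon for the action with $T(g)=\mathrm{Id}$ and $T_2=\kappa$. The remaining axiom is the one displayed in (1), and it holds by symmetry. So $O(T)=[\kappa]^{\pm1}$, with the sign fixed by convention, and $\kappa$ was arbitrary. ∎

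## 4. Proof of Theorem B

We attach a type and an invariant $(K,\rho)$ to each pair $(\mathcal C,X)$. We then show that each type has at most as many pairs as roots, and that every root is realized.

### 4.1. Counting roots

Fix a type $(S,\beta)$. There is a quadratic form $Q$ on $S$ with $Q(s+t)=Q(s)Q(t)\beta(s,t)$. To see this, write $S=\bigoplus\langle e_i\rangle$ with $e_i$ of order $n_i$. Choose $\xi_i$ with $\xi_i^2=\beta(e_i,e_i)$, and with $\xi_i^{n_i}=1$ if $n_i$ is odd. Put
$$Q\Big(\sum x_ie_i\Big)=\prod_i\xi_i^{x_i^2}\prod_{i<j}\beta(e_i,e_j)^{x_ix_j}.$$
Fix such a $Q$. It satisfies $Q(s)^2=\beta(s,s)=q(s)$.

**Lemma 1.** *Every root of type $(S,\beta)$ has the form*
$$K=\lambda+S,\qquad\rho(\lambda+s)=\zeta\,Q(s)$$
*for a unique pair $(\lambda,\zeta)$ with $\lambda\in S^\perp$ and $\zeta^2=q(\lambda)$. Each such pair gives a root. Hence there are $2|S^\perp|$ roots of this type.*

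*Proof.* Given a root, put $\epsilon_k(s)=\rho(k+s)/(\rho(k)Q(s))$. This is a character of $S$, and $\epsilon_{k+t}=\epsilon_k\,\beta(\cdot,t)$. By nondegeneracy, exactly one $\lambda\in K$ has $\epsilon_\lambda=1$. Put $\zeta=\rho(\lambda)$. The condition $\rho^2=q$ then says that $\zeta^2=q(\lambda)$ and $b(\lambda,S)=1$. The converse follows by substitution. ∎

### 4.2. Invariants of a duality object

Let $X$ be a duality object. Put $S=\{s\in\Gamma:sX\cong X\}$, and let $K$ be the set of summands of $XX$. By Frobenius reciprocity, $k\in K$ if and only if $X\cong kX^*$, and then $k$ has multiplicity one. So $K$ is a coset of $S$, and $XX^*\cong\bigoplus_{s\in S}s$.

Choose isomorphisms $\varphi_s:sX\to X$, and define scalars $\beta(s,t)$ by
$$\varphi_t(1\otimes\varphi_s)(\sigma_{s,t}\otimes1)=\beta(s,t)\,\varphi_s(1\otimes\varphi_t).\tag1$$
They do not depend on the choices.

**Lemma 2.** *The pair $(S,\beta)$ is a type, and the action on $\Gamma$ is as in Theorem B(2).*

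*Proof.* Setting $s=t$ in (1) gives $\beta(s,s)=q(s)$.

*Multiplicativity.* Put $\psi_s=\varphi_s\sigma_{s,X}^{-1}:Xs\to X$. Naturality gives $\psi_s(\varphi_t\otimes1)=\varphi_s(1\otimes\varphi_t)\sigma_{s,tX}^{-1}$. Expanding $\sigma_{s,tX}$ and using (1), we get
$$\varphi_t(1\otimes\psi_s)=\beta(s,t)\,\psi_s(\varphi_t\otimes1).\tag2$$
This holds for any isomorphisms $tX\to X$ and $Xs\to X$. Applying it to $\varphi_t(1\otimes\varphi_{t'})$ and to $\psi_{s'}(\psi_s\otimes1)$ shows that $\beta$ is a bicharacter.

*Symmetry.* Let $e_s=(\psi_s\otimes1)(1\otimes\varphi_s^{-1})\in\operatorname{Aut}(XX)$, and let $e_s(k)$ be its eigenvalue on the summand $k$. By (2),
$$e_s(\varphi_t\otimes1)=\beta(s,t)^{-1}(\varphi_t\otimes1)(1_t\otimes e_s),$$
$$e_s(1\otimes\psi_t)=\beta(t,s)^{-1}(1\otimes\psi_t)(e_s\otimes1_t).$$
So $e_s(k)/e_s(k+t)$ equals both $\beta(s,t)$ and $\beta(t,s)$. Thus $\beta$ is symmetric, and consequently $b|_{S\times S}=\beta^2$.

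*Nondegeneracy.* If $\beta(s,\cdot)=1$, then $e_s$ is a nonzero multiple of the identity. Under Frobenius reciprocity $\operatorname{End}(XX)\cong\operatorname{Hom}(X^*X,XX^*)$, the map $e_s$ becomes a map factoring through $s^*$. The identity becomes a map factoring through the unit. Hence $s=0$.

*The action.* Let $a'$ be the image of $a\in\Gamma$ under the generator. For odd $Y$, put $w_Y=c_{Y,a}\sigma_{a,Y}:aY\to a'Y$. Since $w_X$ is an isomorphism, $a=a'+s$ with $s\in S$. Identifying $a$ with $a'\otimes s$, the map $w_X$ is a multiple of $1_{a'}\otimes\varphi_s$. For $t\in S$ the hexagons give
$$w_{tX}=(\sigma_{t,a'}\otimes1)(1\otimes w_X)(\sigma_{a,t}\otimes1).$$
Substitute this into the naturality relation $(1\otimes\varphi_t)w_{tX}=w_X(1\otimes\varphi_t)$ and use (1). The result is $b(a',t)\beta(s,t)=1$. Therefore $b(a,t)=b(a',t)\beta(s,t)^2=\beta(s,t)$, that is, $s=s_a$. ∎

For $k\in K$, choose $i_k:k\to XX$ and $p_k:XX\to k$ with $p_ki_k=1$. The morphism
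$$z_k=(1_X\otimes p_k)(i_k\otimes1_X):kX\to Xk$$
does not depend on this choice. It is nonzero: under a suitable isomorphism $X\cong kX^*$ we have $p_k=1_k\otimes\mathrm{ev}_X$, so $z_k$ corresponds to $i_k$ by Frobenius reciprocity. Since $kX$ is simple, we can define $\rho(k)\in\mathbb C^\times$ by
$$\sigma_{k,X}=|K|^{1/2}\,\rho(k)\,z_k.\tag3$$
Then $(K,\rho)$ is an invariant of $(\mathcal C,X)$. That it is a root will follow from the count.

**Lemma 3.** *The invariant of $aX$ is $(K+2a,\rho^a)$.*

*Proof.* The functor $\mathcal B\boxtimes\mathcal C\to\mathcal C$, $a\boxtimes Y\mapsto aY$, is a tensor functor. Its structure map $aa'YY'\to aYa'Y'$ is given by $\sigma_{a',Y}$.

Put $u=a\otimes a$. The morphism $z$ for the object $a\boxtimes X$ and the summand $u\boxtimes k$ of its square is
$$1_{aaa}\boxtimes z_k=|K|^{-1/2}q(a)^{-2}\rho(k)^{-1}\,\sigma_{u,a}\boxtimes\sigma_{k,X}.$$
Tensor functors preserve $z$. The image of $\sigma_{u,a}\boxtimes\sigma_{k,X}$ is
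$$ukaX\xrightarrow{\ \sigma_{a,k}^{-1}\ }uakX\xrightarrow{\ \sigma_{u,a}\otimes\sigma_{k,X}\ }auXk\xrightarrow{\ \sigma_{u,X}\ }aXuk.$$
The map $\sigma_{uk,aX}$ is the same composite with first arrow $\sigma_{k,a}=b(a,k)\sigma_{a,k}^{-1}$. Comparing with (3) proves the claim. ∎

### 4.3. The upper bound

**Lemma 4.** *There are at most $2|S^\perp|$ equivalence classes of pairs $(\mathcal C,X)$ of type $(S,\beta)$.*

*Proof.* *Step 1: the type determines $(\mathcal C_1,X)$.* By Ostrik's theorem [EGNO, §7.10], the module category $\mathcal C_1$ with its object $X$ is determined by the internal endomorphism algebra $XX^*=\bigoplus_{s\in S}s$.

Its multiplication consists of isomorphisms $m_{s,t}:s\otimes t\to s+t$, defined by $\varphi_{s+t}(m_{s,t}\otimes1)=\varphi_s(1\otimes\varphi_t)$. By (1), $m_{t,s}\sigma_{s,t}=\beta(s,t)m_{s,t}$. Two such associative multiplications with the same $\beta$ therefore differ by a symmetric 2-cocycle $S\times S\to\mathbb C^\times$. Such a cocycle is a coboundary, so the algebras are isomorphic.

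We may thus fix $(\mathcal M,X)$ and count the data $(\mu,\alpha)$ of (F2).

*Step 2: at most $|S^\perp|$ choices of $\mu$.* Suppose $\mu$ admits an $\alpha$. Any other module equivalence is isomorphic to $a\otimes\mu$ for some $a\in\Gamma$. This change composes $\mu\boxtimes1$ with $a\otimes-$, and $1\boxtimes\mu$ with $-\otimes a$. If $a\otimes\mu$ also admits an $\alpha$, there is therefore an isomorphism of module functors $n_Y:aY\to Ya$. Being a module map means that
$$n_{tY}=(1_t\otimes n_Y)(\sigma_{t,a}^{-1}\otimes1)\qquad(t\in\mathcal B).$$
For simple $Y$, write $n_Y=\nu(Y)\sigma_{a,Y}$. The scalar $\nu(Y)$ depends only on the isomorphism class of $Y$. For $t\in\Gamma$, the displayed equation gives $\nu(tY)=b(a,t)^{-1}\nu(Y)$. Taking $Y=X$ and $t\in S$ shows that $a\in S^\perp$.

*Step 3: at most two choices of $\alpha$.* For fixed $\mu$, the map $\alpha$ is an isomorphism between two equivalences of indecomposable module categories. It is therefore unique up to a scalar. In the pentagon for four odd objects, $\alpha$ occurs twice, on the same side, and the other three associators have an even argument. So the pentagon fixes the square of the scalar. ∎

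### 4.4. Existence

**Lemma 5 (change of base).** *Let $\mathcal D$ be an extension of $\mathcal C(\Lambda,q_\Lambda)$, and let $f:\Lambda\to\Gamma$ be a homomorphism with $q\circ f=q_\Lambda$. Then there are an extension $\mathcal C$ of $\mathcal B$ and a graded tensor functor $\Phi:\mathcal D\to\mathcal C$ that preserves $\sigma$ and satisfies $\Phi(l)\cong f(l)$. If $Y\in\mathcal D$ is simple and $f$ is injective on its stabilizer, then $\Phi(Y)$ is simple.*

*Proof.* Each $a\in\mathcal B$ has two lifts to $\mathcal Z(\mathcal B)$, namely $a^+=(a,\sigma_{a,-})$ and $a^-=(a,\sigma_{-,a}^{-1})$. Lifts of opposite signs centralize each other. Put $\mathcal E=\mathcal D\boxtimes\mathcal B$ and
$$r_l=(l,\sigma_{l,-})\boxtimes f(-l)^-\in\mathcal Z(\mathcal E)\qquad(l\in\Lambda).$$
The self-braiding of $r_l$ is $q_\Lambda(l)/q(f(l))=1$, so (F3) applies. Let $\mathcal C=\mathcal E_R$ and $\Phi(Y)=F(Y\boxtimes\mathbf1)$. Since $R$ is even, $\mathcal C$ inherits the grading.

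The Hom formula shows that $a\mapsto F(\mathbf1\boxtimes a)$ is fully faithful. It is an equivalence onto $\mathcal C_0$, because $F(l\boxtimes a)\cong F(\mathbf1\boxtimes f(l)a)$. The objects $\mathbf1\boxtimes a^+$ centralize $R$, so they provide a relative braiding on $\mathcal C$ extending the braiding of $\mathcal B$.

The central object $r_l\otimes(\mathbf1\boxtimes f(l)^+)$ has underlying object $l\boxtimes\mathbf1$. Its half-braiding with $Y\boxtimes\mathbf1$ is $\sigma_{l,Y}\boxtimes1$. Its image in $\mathcal Z(\mathcal C)$ is isomorphic to that of $\mathbf1\boxtimes f(l)^+$. Hence $\Phi(l)\cong f(l)$, and $\Phi$ preserves $\sigma$.

Finally, the Hom formula gives $\dim\operatorname{End}\Phi(Y)=\#\{l\in\ker f:Yl\cong Y\}$. ∎

**Lemma 6.** *Every root of type $(S,\beta)$ is the invariant of a pair of type $(S,\beta)$.*

*Proof.* Let the root correspond to $(\lambda,\zeta)$ as in Lemma 1. In the category $\mathcal T$ of (F4), formula (1) shows that $m$ has type $(S,\beta)$. Moreover,
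$$z_s=|S|^{-1/2}\beta(s,s)^{-1}=|S|^{-1/2}Q(s)^{-1}\sigma_{s,m},$$
so the invariant of $m$ is $(S,Q)$.

Choose $\xi$ with $\xi^2=\zeta$, and a positive multiple $N$ of $|\Gamma|$ with $\xi^{2N}=1$. Let $\mathcal P$ be the pointed braided category on $\mathbb Z/2N$ with form $j\mapsto\xi^{j^2}$, graded by the parity of $j$. Its generator $x$ has $z=1$ and $\sigma_{xx,x}=\xi^2$, so its invariant takes the value $\zeta$.

Put
$$\mathcal D=(\mathcal T_0\boxtimes\mathcal P_0)\oplus(\mathcal T_1\boxtimes\mathcal P_1),\qquad Y=m\boxtimes x.\tag4$$
The even part has group $\Lambda=S\times(2\mathbb Z/2N\mathbb Z)$. The object $Y$ has type $(S,\beta)$ and invariant $(s,2)\mapsto\zeta Q(s)$.

The homomorphism $f(s,2n)=s+n\lambda$ preserves the quadratic forms, because $\lambda\in S^\perp$ and $q(\lambda)=\xi^4$. It is injective on $S$. By Lemma 5, $X=\Phi(Y)$ is simple, and $XX\cong\bigoplus_s(\lambda+s)$. The functor $\Phi$ preserves equations (1) and (3), so $X$ has the required type and invariant. ∎

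*Proof of Theorem B.* Every pair has a type, by Lemma 2. For each type, Lemmas 1 and 6 give $2|S^\perp|$ pairs whose invariants are the distinct roots of that type. By Lemma 4 there are no others. This proves the bijection and (1). Parts (2) and (3) are Lemmas 2 and 3.

If $\mathcal B$ is pointed, every simple odd object is a duality object. The group $\Gamma$ permutes these objects transitively, since $\mathcal C_1$ is indecomposable. This gives the last assertion. ∎

## 5. Proof of Theorem C and Corollary D

In this section $\mathcal B=\mathcal C(\Gamma,q)$. Call $\chi\in\widehat\Gamma$ *admissible* if it satisfies the first two equations of $(*)$. We use the identity $q(2a)=q(a)^4=b(a,2a)$.

**Lemma 7.** *An admissible character exists if and only if both of the following hold:*

- *(i) $S\subseteq\Gamma^\perp$;*
- *(ii) $b(a,k)=1$ whenever $2a\in S$ and $k\in K$.*

*In that case $2S=0$, and every admissible $\chi$ satisfies $\chi(s)=q(s)=\pm1$ on $S$.*

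*Proof.* Let $\chi$ be admissible. Then $b(a,k)$ is independent of $k\in K$, which is (i). Hence $\beta^2=1$, so $2S=0$ by nondegeneracy. Also $\chi(s)=q(k+s)/q(k)=q(s)=\beta(s,s)=\pm1$. If $2a\in S$, then
$$b(a,k)=\chi(2a)=q(2a)=b(a,2a)=1,$$
which is (ii).

Conversely, assume (i) and (ii), and fix $k\in K$. By (i), the formula $\chi_1(a,s,n)=b(a,k)q(s)q(k)^n$ defines a character of $\Gamma\times S\times\mathbb Z$. We claim that it is trivial on the kernel of $(a,s,n)\mapsto2a+s+nk$. It is trivial on the kernel element $(-k,0,2)$, so it suffices to treat $n=0$ and $n=1$.

- If $2a+s=0$, then $b(a,k)=1$ by (ii), and $q(s)=b(a,2a)=1$ by (i).
- If $k+s=-2a$, then $\chi_1(a,s,1)=b(a,k+s)q(k+s)=b(a,-2a)q(2a)=1$.

So $\chi_1$ descends to a subgroup of $\Gamma$. Any extension of it to $\Gamma$ is admissible. ∎

### Proof of C(2)

*The equations are necessary.* Let $c$ be a braiding extending $\sigma$. Since $\operatorname{FPdim}\mathcal C=2|\Gamma|$ is an integer, $\mathcal C$ has a unique spherical structure whose dimensions are the Frobenius–Perron dimensions [ENO1, Props. 8.23, 8.24]. Thus $d=\dim X=|K|^{1/2}$, and $a\in\Gamma$ has twist $q(a)$.

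Let $\theta$ be the twist of $X$, so that $\operatorname{tr}(c_{X,X}^{\pm1})=\theta^{\pm1}d$. Define the character $\chi$ by $c_{X,a}c_{a,X}=\chi(a)$.

The double braiding of $a$ with $XX$ is $\chi(a)^2$. Hence $\chi(a)^2=b(a,k)$ for $k\in K$. The twist of $aX$ is $q(a)\chi(a)\theta$. Since $X^*\cong(-k)\otimes X$ has the same twist as $X$, we get $\chi(k)=q(k)$.

Let $r(k)$ be the eigenvalue of $c_{X,X}$ on $k$. Naturality and the hexagon give
$$(c_{X,X}^{-1}\otimes1)(1\otimes i_k)\,\sigma_{k,X}=(1\otimes c_{X,X})(i_k\otimes1).\tag5$$
For any $h\in\operatorname{End}(XX)$ we have
$$(1\otimes p_k)(h\otimes1)(1\otimes i_k)=d^{-2}\operatorname{tr}(h)\,1_{Xk}.$$
Indeed, identify the last factor $X$ with $X^*k$. Then $i_k$ and $p_k$ become multiples of the coevaluation and evaluation maps, normalized to have composite $1$ instead of $d$. The left side is therefore $d^{-1}$ times the partial trace of $h$.

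Composing (5) with $1\otimes p_k$ now gives $d^{-1}\theta^{-1}\sigma_{k,X}=r(k)z_k$. By (3),
$$r(k)=\rho(k)/\theta.\tag6$$
Summing over $K$ gives $\theta d=\theta^{-1}\sum_k\rho(k)$, which is the last equation of $(*)$.

*Injectivity.* The pair $(\chi,\theta)$ determines $c_{X,a}=\chi(a)\sigma_{a,X}^{-1}$, and it determines $c_{X,X}$ by (6). Every odd simple object has the form $aX$, so the hexagons determine $c$.

*An admissible character gives a braiding.* Let $\chi$ be admissible, and take $\lambda,\zeta,\xi,N$ as in Lemma 6. By Lemma 7 and (F4), $\mathcal T$ is braided. The double braiding of $s$ with $m$ is $Q(s)^{-2}=\chi(s)$.

This time let $\mathcal P$ be the pointed braided category on $\Gamma\times\mathbb Z/2N$ with form
$$(a,j)\mapsto q(a)\chi(a)^j\xi^{j^2},$$
graded by the parity of $j$, and let $x=(0,1)$. Define the braided category $\mathcal D$ and the object $Y$ by (4). As before, $Y$ has invariant $(s,0,2)\mapsto\zeta Q(s)$.

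On the group of even simple objects, define the surjection $f(s,a,2n)=s+a+n\lambda\in\Gamma$. It preserves the forms, since
$$q(s+a+n\lambda)=q(s)q(a)b(a,\lambda)^nq(\lambda)^{n^2}=q(s)q(a)\chi(a)^{2n}\xi^{4n^2}.$$
As $\xi^4=q(\lambda)=\chi(\lambda)$, the double braiding of $(s,a,2n)$ with $Y$ is
$$\chi(s)\chi(a)\xi^{4n}=\chi\big(f(s,a,2n)\big).$$
So $\ker f$ consists of transparent objects with trivial self-braiding.

De-equivariantize by $\ker f$, using (F3). The result is a braided $\mathbb Z/2$-graded fusion category with even part $\mathcal C(\Gamma,q)$. The image of $Y$ is simple, since $f$ is injective on $S$, and its invariant is $(K,\rho)$. By Theorem B this extension is equivalent to $\mathcal C$. Hence $\sigma$ extends to a braiding of $\mathcal C$.

*Surjectivity.* Two solutions of $(*)$ differ by a sign $\varepsilon$ and a character $\chi_0:\Gamma\to\{\pm1\}$ that is trivial on $K$. Put $u(a)=\chi_0(a)$ and $u(aX)=\varepsilon\chi_0(a)$. This is a well-defined sign function on simple objects, and it is multiplicative on the fusion rules.

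Multiplying $c_{V,W}$ by $u(W)^{\deg V}$, for simple $V$ and $W$, therefore gives another braiding extending $\sigma$. Its invariants are $(\chi\chi_0,\varepsilon\theta)$. So once one solution of $(*)$ is realized, all are. ∎

### Proof of C(1)

Write $T$ also for the action of the generator. If $T\cong\mathrm{Id}$, then every $s_a$ is zero by Theorem B(2), so $S\subseteq\Gamma^\perp$.

Conversely, let $S\subseteq\Gamma^\perp$. Then $T$ fixes $\Gamma$, so $T|_{\mathcal B}\cong\mathrm{Id}$ by (F1). Also $T(X)\cong X$: if $T(X)\cong aX$, then $T(X)X\cong XX$ gives $a+K=K$.

Choose a monoidal isomorphism $T|_{\mathcal B}\cong\mathrm{Id}$. It makes $T|_{\mathcal C_1}$ a module autoequivalence fixing $X$. Such an autoequivalence comes from an automorphism of the algebra $XX^*=\bigoplus_{s\in S}s$, that is, from a character of $S$. Changing the chosen isomorphism by a character of $\Gamma$ changes this character by its restriction to $S$, up to inversion. We can therefore make it trivial.

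We may now assume that $T$ is the identity functor, with tensor structure trivial whenever the first argument is even. Since $T$ preserves $\sigma$, the tensor structure is also trivial when the second argument is even. On two odd arguments it is an automorphism of the module equivalence $\mu$, hence a scalar. Rescaling on $\mathcal C_1$ by a square root removes this scalar. So $T\cong\mathrm{Id}$, and $O(T)$ is defined.

By [Ga] and (F2), $O(T)=0$ exactly when $\sigma$ extends to a braiding. The sum in $(*)$ is nonzero, since it is $\zeta$ times the Gauss sum of the nondegenerate form $Q$. So by C(2), such a braiding exists exactly when an admissible character exists. Lemma 7 completes the proof. ∎

### Proof of C(3)

A braided generalized TY category is an extension of its maximal pointed subcategory, with trivial action. Every braided equivalence preserves that subcategory. Choosing a noninvertible simple object $X$ gives a tuple with $|K|>1$. All such tuples occur, by Theorems B and C(2).

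Suppose two tuples are isomorphic. Lift the group isomorphism to the even parts by (F1). By Theorem B, the lift extends to a tensor equivalence preserving $\sigma$ and $X$. By the injectivity in C(2), this equivalence is braided.

The other choices of $X$ are the objects $aX$. Such an object has root $(K+2a,\rho^a)$, double braiding character $\chi\,b(a,\cdot)$ and twist $q(a)\chi(a)\theta$. These are the stated translations. ∎

### Proof of Corollary D

Suppose the ring has a braided categorification. By C(2) and Lemma 7, $2S=0$ and $S\subseteq\Gamma^\perp$. If $S\subseteq2\Gamma$, then each $s=2a\in S$ has $\beta(s,s)=q(2a)=b(a,s)=1$. So $\beta$ is alternating and nondegenerate, and $\dim S$ is even.

Conversely, let $2S=0$. We choose $q$ and $\beta$ as follows.

- If $\dim S$ is even, take $q=1$ and $\beta$ symplectic.
- If $S\not\subseteq2\Gamma$, take for $q$ a character $\Gamma\to\{\pm1\}$ that is nontrivial on $S$. Choose a basis $e_i$ of $S$ with all $q(e_i)=-1$, and put $\beta(e_i,e_j)=(-1)^{\delta_{ij}}$.

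In both cases $q$ is a quadratic form with $b=1$, and $(S,\beta)$ is a type. By Lemma 1, every coset $K$ carries a root of this type. Theorem C(1) then provides a braiding. ∎

### Two examples

Take $\Gamma=K=\mathbb Z/2$. Then $q(1)=-1$, $\rho(0)=\pm1$, $\rho(1)=\pm i$ and $\chi=q$, and translations act trivially. The equation $\theta^2=(\pm1\pm i)/\sqrt2$ gives the eight primitive 16th roots of unity. This recovers the eight braided Ising categories [DGNO, App. B].

Take $\Gamma=(\mathbb Z/2)^2$, $q(x,y)=(-1)^xi^{y^2}$, $S=\langle(1,0)\rangle$ and $\lambda=(0,1)$. Then $S\subseteq\Gamma^\perp$, while $2\lambda=0$ and $b(\lambda,\lambda)=-1$. So $O(T)$ is defined and nonzero. By Theorem C(1), this never happens for an ordinary TY category, where $S=\Gamma$.

## References

- [DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).
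- [DGPRZ] C. Delaney, C. Galindo, J. Plavnik, E. Rowell, Q. Zhang, *G-crossed braided zesting*, arXiv:2212.05336.
- [DN1] A. Davydov, D. Nikshych, *The Picard crossed module of a braided tensor category*, Algebra Number Theory 7 (2013).
- [DN2] A. Davydov, D. Nikshych, *Braided Picard groups and graded extensions of braided tensor categories*, arXiv:2006.08022.
- [DNS] J. Dong, S. Natale, H. Sun, *A class of prime fusion categories of dimension $2^N$*, New York J. Math. 27 (2021).
- [DS] J. Dong, H. Sun, *Structure, examples and classification for generalized near-group fusion categories*, arXiv:2004.08735.
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [ENO1] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).
- [ENO2] P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010).
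- [FRS] J. Fuchs, I. Runkel, C. Schweigert, *TFT construction of RCFT correlators III: simple currents*, Nucl. Phys. B 694 (2004).
- [Ga] C. Galindo, *Trivializing group actions on braided crossed tensor categories and graded braided tensor categories*, arXiv:2010.00847.
- [GLM] C. Galindo, S. Lentner, S. Möller, *Modular $\mathbb Z_2$-crossed Tambara–Yamagami-like categories for even groups*, arXiv:2411.12251; see also arXiv:2409.16357.
- [GN] S. Gelaki, D. Nikshych, *Nilpotent fusion categories*, Adv. Math. 217 (2008).
- [JMPP] C. Jones, S. Morrison, D. Penneys, J. Plavnik, *Extension theory for braided-enriched fusion categories*, IMRN (2022).
- [Li] J. Liptrap, *Generalized Tambara–Yamagami categories*, arXiv:1002.3166.
- [Na] S. Natale, *Faithful simple objects, orders and gradings of fusion categories*, arXiv:1110.1686.
- [NS] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010).
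- [Or] I. Orii, *Vanishing of the $H^3$ obstruction for time-reversal symmetry in (2+1)D abelian bosonic TQFTs*, arXiv:2509.07368.
- [Sch] P. Schauenburg, *The monoidal center construction and bimodules*, J. Pure Appl. Algebra 158 (2001).
- [Si] J. Siehler, *Braided near-group categories*, arXiv:math/0011037.
- [Yu] Z. Yu, *On slightly degenerate fusion categories*, arXiv:1903.06345.
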